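# A complete dichotomy for domino tilings of three-dimensional cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the even domino group of every nontrivial balanced quadriculated disk $D$ either is free abelian or maps onto the free group $F_2$. An explicit criterion decides which case occurs and gives the rank $r$ in the abelian case. This classifies both the regular and the strongly irregular disks. The probability that two random tilings of $D\times[0,N]$ are joined by flips is asymptotic to $CN^{-r/2}$ in the first case. In the second it equals $\rho^{2N+o(N)}$ for some $\rho\in(0,1)$.

## 1. Introduction

Let $D$ be a quadriculated disk with $n$ black and $n$ white squares. We assume that $D$ is *nontrivial*: some square has at least three neighbours. Then $n\ge3$.

For domino tilings of cylinders $D\times[0,N]$, write $t\approx t'$ if they are joined by flips. Write $t\sim t'$ if this holds after layers of vertical dominoes are added on top. Tilings of even height modulo $\sim$ form the *even domino group* $G=G_D^+$ under concatenation. The twist is a surjection $G\to\mathbb Z$ [S1]. The disk is *regular* if the twist is injective, that is, if $G\cong\mathbb Z$. It is *strongly irregular* if $G$ maps onto $F_2$.

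Let $p_N$ be the probability that two independent uniform tilings of $D\times[0,N]$ are joined by flips. Let $m_N$ be the proportion of tilings in the largest flip component.

### Previous results

- Saldanha [S1] proved that a nontrivial balanced rectangle is regular exactly when both sides are at least 3. His results in [S2] give $m_N=\Theta(N^{-1/2})$ for regular disks.
- Marreiros [M1, Theorem 1] proved that $p_N=o(c^N)$ for some $c<1$ if $D$ is strongly irregular. He gave three sufficient conditions for strong irregularity, one further example, and a family with $G\cong\mathbb Z^2$.
- Marreiros [M2] proved regularity for Hamiltonian disks that no domino disconnects, and for certain Hamiltonian disks with small bottlenecks.

The survey [KS, §4.3] lists the general characterization of regular disks as open.

### New results

Let $\Gamma$ be the dual graph of $D$, an induced subgraph of $\mathbb Z^2$ with $2n$ vertices. A *plaquette* is a 4-cycle of $\Gamma$. For a subgraph $H$, the graph $\Gamma-H$ is obtained by deleting the **vertices** of $H$. This convention applies also when $H$ is an edge.

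A *cherry* consists of a vertex $v$, its *centre*, and two leaves adjacent to $v$, where $\Gamma-v$ has exactly three components. Let $\kappa$ be the number of cherries. Call $D$ *pinched* if one of the following holds.

- **(A)** For some vertex $v$ that is not the centre of a cherry, $\Gamma-v$ has at least three components.
- **(B)** Some edge $f$ lies in a plaquette, and every component of $\Gamma-f$ that meets a plaquette containing $f$ has at most $n-1$ vertices.
- **(C)** For some plaquette $P$ with distinct sides $f_1,f_2$, the vertices of $\Gamma-P$ split into sets $U_1,U_2$ of size $n-2$ such that every neighbour of $U_i$ outside $U_i$ lies on $f_i$.
- **(H)** $n=3$ and $\kappa=2$.

**Theorem 1.** *If $D$ is pinched, it is strongly irregular. Otherwise $G\cong\mathbb Z^r$, where $r=\kappa+1$ if $\Gamma$ has a plaquette and $r=\kappa$ if it does not.*

**Theorem 2.**

*(a) If $D$ is not pinched, there is $C>0$ such that*
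$$m_N=(C+o(1))\,N^{-r/2},\qquad p_N=(2^{-r/2}C+o(1))\,N^{-r/2}.$$

*(b) If $D$ is pinched, there is $\rho\in(0,1)$ with $m_N^{1/N}\to\rho$ and $p_N^{1/N}\to\rho^2$. Moreover $m_N=O(\rho^N)$ and $p_N=O(\rho^{2N})$.*

Thus the main theorem of [M1] becomes an equivalence, with a checkable hypothesis and a sharp exponential rate, and every remaining disk has an exact power law.

Strong irregularity under (A), (B) and (H) is due to Marreiros [M1, Theorems 3 and 4, and §5]. Condition (C) extends his Theorem 5, where the $U_i$ must be disks. For example, the eight-square pinwheel around a $2\times2$ block satisfies (C) and none of his conditions. The main new statement is the converse: these are the only obstructions to commutativity. The case $r=1$ of Theorem 2(a) is essentially in [S2].

**Corollary 3.** *A disk is regular if and only if it is not pinched and $r=1$. In particular, every nontrivial balanced disk that no domino disconnects is regular. Every rank $r\ge1$ occurs.*

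*Proof.* The first claim is immediate from Theorem 1. If no domino disconnects $D$, then (B) and (C) fail, and no $\Gamma-v$ has three or more components. So (A) and (H) fail, $\kappa=0$, and $\Gamma$ is not a tree. Hence $r=1$.

For $\kappa\ge1$, start with the vertices $\{0,\dots,8\kappa-1\}\times\{-3,\dots,0\}$. For each $x=8i+2$ with $0\le i<\kappa$, add $(x,1),(x,2),(x,3),(x\pm1,3)$ and $(x+4,1)$. This disk is balanced, has $\kappa$ cherries and $n=19\kappa$, and fails (A) and (H). Deleting an edge or a plaquette leaves the rest of the rectangle in a component with at least $2n-9$ vertices. So (B) and (C) fail, and $r=\kappa+1$. ∎

To prove Theorem 1 we encode tilings as motions of $n$ tokens on $\Gamma$. When $D$ is not pinched, all loops around plaquettes turn out to represent one central element of $G$ (§§4–5). The quotient by that element is $\mathbb Z^\kappa$ (§6).

## 2. The token complex

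A *state* is a set of $n$ vertices of $\Gamma$. These carry *tokens*, and the other vertices are *holes*. A vertex set is *monochrome* if it is empty of tokens or full of them. A *move* slides a token along an edge to a hole.

Let $K$ be the 2-complex whose vertices are the states and whose edges are the moves, with two kinds of 2-cells.

- *Commutation cells*: two moves along disjoint edges commute.
- *Plaquette cells*: if a plaquette $(a,b,c,d)$ has tokens exactly at $a$ and $c$, then $(a\to b)(c\to d)=(a\to d)(c\to b)$.

Without the plaquette cells, this is the 2-skeleton of Abrams' discretized configuration space [Ab].

We use three facts constantly. The tokens on a connected subgraph can be rearranged arbitrarily by moves in it. Sequences of moves on disjoint vertex sets commute. Finally, *complementation*, which exchanges tokens and holes, is an automorphism of $K$.

### 2.1 Tilings as paths

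Given a tiling, let $q_k$ be the set of squares where a vertical domino crosses height $k$. For even $k$, put tokens on the white squares in $q_k$ and the black squares outside $q_k$. For odd $k$, exchange the two colours in this rule. The horizontal dominoes of floor $k$ are then exactly the moves from the state at height $k-1$ to the state at height $k$.

Accordingly, a *history* is a sequence of floors. An odd floor is a set of disjoint moves from black to white vertices, and an even floor is a set of disjoint moves from white to black vertices. Let $S_{\rm b}$ and $S_{\rm w}$ be the sets of black and of white vertices. Tilings of height $N$ are the histories of height $N$ that start at $S_{\rm b}$ and end at $S_{\rm b}$ (for even $N$) or $S_{\rm w}$ (for odd $N$).

Adding vertical layers means appending empty floors. A flip does one of two things:

- it applies a plaquette relation within one floor;
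- it inserts or deletes a move and its reverse in consecutive floors, along an edge whose ends are otherwise idle in those floors.

**Lemma 2.1.** *A pair of consecutive empty floors can be slid anywhere by flips. Two histories with the same ends and with heights of equal parity become flip equivalent after appending empty floors if and only if they are homotopic in $K$. Hence $G\cong\pi_1(K)$.*

*Proof.* Suppose a move in floor $k$ has both ends idle in floors $k+1$ and $k+2$. Insert its reverse in floor $k+1$ and a copy of it in floor $k+2$, and then delete the pair in floors $k,k+1$. This postpones the move by two floors, and the first claim follows.

Flips preserve the homotopy class. Conversely, given enough empty floors, postponements give each move its own pair of floors. They also interchange consecutive disjoint moves. They bring a move and its reverse into adjacent floors, where a flip cancels them. They bring the two moves of a plaquette relation into one floor, where a flip applies the relation. These operations and their inverses generate homotopy. ∎

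### 2.2 Local loops

Write $G_S=\pi_1(K,S)$. Let $G_S(H)$ be the subgroup represented by loops of moves in a subgraph $H$. A path from $S$ to $S'$ *carries* $G_S$ to $G_{S'}$ by change of base point. A family $g_S\in G_S$ is *flat* along a move $S\to S'$ if that move carries $g_S$ to $g_{S'}$.

If a plaquette $P$ has two tokens, its moves form the graph $K_{2,4}$. Two commutation cells and a plaquette cell fill its cycles, so
$$G_S(P)=1\quad\text{when $P$ has two tokens.}\tag{1}$$

If $P$ has one or three tokens, its *plaquette loop* takes the single token or single hole once around $P$ counterclockwise. A *claw* is a subgraph $K_{1,3}$. If a claw has two tokens, its moves form a hexagon, the *claw loop*, which exchanges the tokens by a half twist.

A loop in $K$ traces a braid in the plane. Let $\tau$ be the total signed area enclosed by the token trajectories minus the exponent sum of this braid. Both terms vanish on a commutation cell. Both equal $1$ on a suitably oriented plaquette cell. So $\tau$ defines homomorphisms $G_S\to\mathbb Z$ that are compatible with change of base point.

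On a plaquette loop, $\tau$ equals $1-0=1$ for a single token and $-1+2=1$ for a single hole. On a claw loop it equals $\pm1$, and we orient claw loops so that $\tau=1$.

A *port* of $P$ is a vertex $o\notin P$ adjacent to a corner $t$ of $P$. We say that $o$ is *at* $t$, and write $P+o$ for $P$ together with the edge $to$.

**Lemma 2.2.** *If $P+o$ is not monochrome, then $G_S(P+o)$ is infinite cyclic and is generated by an element carried from a plaquette loop of $P$.*

*Proof.* By complementation, assume that $P+o$ has one or two tokens. The case of one token is clear. With two tokens, the states where $o$ is empty span a simply connected complex, as in (1). The states where $o$ is occupied span the plaquette loop. The moves along $to$ join these two pieces, and they are all parallel across commutation cells because $P-t$ is connected. ∎

Let $u_o(S)$ be the generator with $\tau=1$. It is flat along moves in $P+o$ and along moves disjoint from $P+o$. It equals the plaquette loop when $P$ has an odd number of tokens. It equals the claw loop when the claw in $P+o$ has two tokens. Complementation preserves the family $u_o$.

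**Lemma 2.3.** *Suppose that $P=(a,b,c,d)$ has two tokens.*

- **(R1)** *If $o,o'$ are ports at opposite corners and exactly one is occupied, then $u_o=u_{o'}$.*
- **(R2)** *Let $(a,b,b',a')$ be another plaquette. If $\{a',b'\}$ is monochrome, then $u_{a'}=u_{b'}$. Otherwise the move along $a'b'$ carries $u_{a'}$ to $u_{b'}$.*
- **(R3)** *Let $(b,b',b^*,b'')$ be a plaquette meeting $P$ only in $b$. If $b',b''$ are occupied and $b^*$ is empty, or the reverse, then $u_{b'}=u_{b''}$.*

*Proof.* We may rearrange the tokens on $P$, and we may complement.

(R1) Let $o$ at $a$ be empty and $o'$ at $c$ be occupied. Put the tokens of $P$ at $b,d$. Then $u_o$ is the claw loop centred at $a$, which commutes with $o'\to c$. After that move, the claw loop equals the plaquette loop. The same move carries $u_{o'}$ to the plaquette loop.

(R2) First let $a',b'$ be empty, with tokens at $a,b$. The path $a\to a'$, $a'\to b'$, $b\to a$ carries $u_{a'}$ to the plaquette loop of $P$. The move $b\to b'$ carries $u_{b'}$ to the same loop. These two paths are homotopic by (1), applied to the other plaquette.

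Next let $a'$ be empty and $b'$ occupied, with the tokens of $P$ at $a,c$. By (1), the move $a\to a'$ is homotopic to $b'\to a'$, $a\to b$, $b\to b'$. The former carries $u_{a'}$ to the plaquette loop. The last two moves of the latter carry $u_{b'}$ to that loop.

(R3) Let $b',b''$ be occupied and $b,b^*$ empty. By (1), the move $b''\to b$ is homotopic to $b'\to b$, $b''\to b^*$, $b^*\to b'$. These paths carry $u_{b''}$ and $u_{b'}$, respectively, to the plaquette loop of $P$. ∎

**Lemma 2.4.** *Let $f$ be a side of a plaquette. Let $H$ be a connected subgraph with at least $n$ vertices that avoids $f$ and contains the other two corners. Then every move along $f$ is homotopic to a path of moves along $H$ and the other three sides.*

*Proof.* Outside $f$ there are $n-1$ tokens and $n-1$ holes, so $H$ contains both a token and a hole. Rearrange $H$ so that exactly one of the other two corners is occupied. This rearrangement commutes with the given move. Now apply (1). ∎

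The next lemma is a version of the familiar generation of tree braid groups by exchanges at branch vertices; compare [FS].

**Lemma 2.5.** *Let $H$ be a connected subgraph whose bounded faces are plaquettes. Every loop of moves in $H$ becomes null-homotopic when discs are attached along all plaquette loops and claw loops of $H$. In particular, $G_S(H)=1$ if $H$ is a path.*

*Proof.* We induct on the number of edges. If $H$ has a cycle, some edge borders both a plaquette and the outer face. Moves along that edge can be replaced by moves along the other three sides, so we delete the edge.

Now let $H$ be a tree, with a leaf $u$ adjacent to $v$. Fix the state outside $H$. Call two moves $u\to v$ equivalent if they agree up to homotopy and paths in $H-u$. By induction, the choice of these paths is immaterial.

Moves with the same token counts in the components of $H-uv$ are equivalent by commutation. Suppose instead that the counts differ by transferring one token between the components containing neighbours $x,y$ of $v$. After rearrangement, the two moves are the two crossings of $uv$ in the claw loop on $v,u,x,y$, so they are equivalent.

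Hence all moves $u\to v$ are equivalent. Consecutive crossings of $uv$ in a loop therefore cancel, leaving a loop in $H-u$. ∎

## 3. Pinched disks are strongly irregular

We prove all four cases for completeness. The labellings for (B) and (C) adapt constructions in [S1, M1]. A labelling of moves by elements of $F_2=\langle\alpha,\beta\rangle$, with inverse labels on reverse moves, defines a homomorphism from $G$ if every 2-cell reads $1$. Unspecified labels are $1$.

**(A).** Let $\Theta$ be the graph whose vertices are the possible vectors of token counts in the components of $\Gamma-v$. Two vectors are adjacent if they differ by adding one token. Each 2-cell of $K$ maps into a single edge or vertex of $\Theta$. Every edge lifts, and the fibres over vertices are connected. So $G$ maps onto $\pi_1(\Theta)$.

A claw centred at $v$ with leaves in three different components gives a hexagon in $\Theta$. If there are four components, different triples give different hexagons. If there are three, at least two of them have vertices outside the claw. The other $n-2$ tokens can then be distributed in two ways, again giving different hexagons. Thus $\pi_1(\Theta)$ is free of rank at least two.

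**(B).** At most two components of $\Gamma-f$ meet plaquettes containing $f$. Make the first empty and the second, if there is one, full. The size bounds allow us to extend this to a vector of token counts on the components of $\Gamma-f$ with total $n-1$.

Orient $f$. Label the forward moves along $f$ by $\alpha$ if they have these counts, and by $\beta$ if they have the complementary counts. Opposite sides of a commutation cell have equal labels. No plaquette cell contains a labelled move, since the side opposite $f$ would have to carry exactly one token. The moves not along $f$ connect all states, so the homomorphism is onto.

**(C).** If $n=3$, balance forces the two vertices outside $P$ to be leaves at adjacent corners, and (B) holds. So let $n\ge4$.

Label a counterclockwise move along $f_1$ by $\alpha$ if $U_1$ is empty and by $\beta$ if $U_1$ is full. Label a clockwise move along $f_2$ by $\alpha$ if $U_2$ is full and by $\beta$ if $U_2$ is empty.

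Moves disjoint from $f_i$ do not change the token count of $U_i$. When $P$ has two tokens, $U_1$ is empty exactly when $U_2$ is full, and vice versa. Hence all commutation cells and all plaquette cells of $P$ read $1$. Any other plaquette containing $f_i$ has its opposite side in $U_i$, so its cells contain no labelled move.

Take $U_1$ empty, three tokens on $P$, and $n-3$ tokens in $U_2$. The plaquette loop of $P$ reads $\alpha^{\pm1}$, and its complement reads $\beta^{\pm1}$. So the image of $G$ contains conjugates of $\alpha$ and $\beta$. It is therefore a noncyclic free group, and maps onto $F_2$.

**(H).** The edge joining the two centres meets every other edge, so its six moves lie on no 2-cell. Removing them leaves four components of $K$. Thus $G$ maps onto the free group of rank $6-4+1=3$. (In particular, the map to $F_2$ given for this disk in [M1] is not injective, contrary to a side remark there.) ∎

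## 4. Choosing a central plaquette

### 4.1 Half-spaces

Filling the plaquettes of $\Gamma$ gives a deformation retract of $D$. This is a CAT(0) square complex, so $\Gamma$ is a median graph [Ch]. For an edge $uv$, the *half-space* $W(u,v)$ is the set of vertices closer to $u$ than to $v$. We use the following standard facts [BC, Ch].

- **(M1)** The edges between $W(u,v)$ and its complement are the rungs of the maximal straight strip of plaquettes having $uv$ as a rung. They all define the same pair of half-spaces. In particular, an edge in no plaquette is a bridge, and two disjoint half-spaces joined by an edge are complementary.
- **(M2)** Vertices, edges, plaquettes and half-spaces are convex. So is a half-space together with its neighbours. Each vertex $w$ has a *gate* in each nonempty convex set $C$: a vertex of $C$ that lies on a geodesic from $w$ to every vertex of $C$.
- **(M3)** For disjoint nonempty convex sets $C,C'$, there is an edge $vu$ with $v\in C$, $C\subset W(v,u)$ and $C'\subset W(u,v)$.
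- **(M4)** For distinct neighbours $u,u'$ of $v$, the sets $W(u,v)$ and $W(u',v)$ meet exactly when $u,v,u'$ lie in a plaquette.

By (M3), each edge of $\Gamma-v$ lies in some $W(u,v)$. Together with (M4), this gives:

- **(M5)** Neighbours of $v$ in the same component of $\Gamma-v$ are linked by a chain of plaquettes around $v$.

**For the rest of §4 and throughout §5, assume that $\Gamma$ has a plaquette and that (B) and (C) fail.** A *gallery* is a sequence of plaquettes in which consecutive ones share a side.

**Lemma 4.1.** *If one side of a bridge contains a plaquette, that side has at least $n+2$ vertices. Any two plaquettes at a vertex $v$ are joined by a gallery around $v$. Any two plaquettes are joined by a gallery.*

*Proof.* Let $f$ be a side of a plaquette $P$, with an end at $v$. Since (B) fails, some component of $\Gamma-f$ meeting a plaquette on $f$ has at least $n$ vertices. Adding the other end of $f$ shows that the component of $\Gamma-v$ containing $P-v$ has at least $n+1$ vertices.

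For the first claim, apply this to a plaquette vertex on the given side that is nearest to the bridge. For the second, note that $\Gamma-v$ has only one component this large, and apply (M5). By the first claim, no bridge separates two plaquettes. So every edge of a shortest path between them lies in a plaquette, and the third claim follows from the second. ∎

### 4.2 Sectors

Fix a plaquette $P$. Across each side $f$ lie at most two ports. If $o$ is one of them, at the corner $t$, we call $W_f=W(o,t)$ the *sector* on $f$. Sectors have two basic properties.

- **(S1)** Every convex set disjoint from $P$ lies in a sector. In particular, every vertex and every edge of $\Gamma-P$ does.
- **(S2)** If $w\in W_f$, then $W_f$ has a port at the gate of $w$ in $P$.

The first is (M3). For the second, $W_f$ together with its neighbours is convex and contains both $w$ and a corner of $P$, so it contains the gate.

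Consequently, a port lies in only one sector, and any vertex lies in at most two. By (M4), two sectors meet only if they have ports at a common corner and these ports span a plaquette with that corner. We call this the *diagonal plaquette* at the corner.

There are three kinds of sectors, and we assign an *attachment* to each.

- A *broad* sector has two ports. Its attachment is its side.
- A *tail* has one port, joined to $P$ by a bridge. Its attachment is the corner of that port.
- A *hooked* sector has one port, which lies in a diagonal plaquette. By Lemma 4.1, the other sector at that corner is broad. The attachment is the side of that broad sector.

For a side $f$, let $L_f$ be the union of the sectors whose attachment is contained in $f$. Call $f$ *heavy* if $|L_f|\ge n-1$. Call $P$ *central* if every half-space disjoint from $P$ has at most $n-2$ vertices. A vertex is *interior* if it lies in four plaquettes.

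**Proposition 4.2.** *There is a central plaquette $P=(a,b,c,d)$ of one of the following types.*

- **Type I.** *No side is heavy.*
- **Type II.** *The side $ab$ is heavy, $b$ is interior, the sector on $da$ is a tail at $a$, and $da$ is not heavy.*

*Proof.* **A central plaquette exists.** Choose $v_0$ minimizing the sum of distances to all vertices. Then $|W(u,v_0)|\le n$ for every neighbour $u$. Call $u$ *large* if $|W(u,v_0)|\ge n-1$. By the bridge bound in Lemma 4.1, $v_0$ lies in a plaquette, and so does the edge $v_0u$ for each large $u$.

Suppose that two large neighbours $u,u'$ have disjoint half-spaces. Let $s$ be the other neighbour of $v_0$ in a plaquette on $v_0u$. Then $s\ne u'$, and $s$ lies in neither half-space. So the two half-spaces partition $\Gamma-v_0s$ into sets of size $n-1$. By (M1) no edge joins them, which gives (B).

Thus any two large neighbours span a plaquette with $v_0$. There are therefore at most two large neighbours, and some plaquette $P$ contains $v_0$ and all of them. Any half-space disjoint from $P$ lies in some $W(u,v_0)$. If $u$ is large, it also misses the two vertices of $P$ in $W(u,v_0)$. Hence $P$ is central.

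**Crossing a heavy side.** Let $P\ni v_0$ be central, with a heavy side $ab$. There is a second plaquette $P'$ on $ab$, since otherwise $L_{ab}$ consists of tails and (B) holds. So $L_{ab}$ consists of $W_{ab}$ and the one-port sectors whose port is at $a$ or $b$.

Put $W^-=W(d,a)=W(c,b)$. It is disjoint from $L_{ab}$ by (M4), and no edge joins the two by (M1). Neither contains $a$ or $b$. Since (B) fails, $|W^-|\le n-2$. Its complement has more than $n$ vertices, so $v_0\in\{a,b\}$.

A half-space disjoint from $P'$ is either disjoint from $P$ or equal to $W^-$. Hence $P'$ is also a central plaquette containing $v_0$.

Keep crossing heavy sides. If we never reach Type I, then either we go all the way around $v_0$, or some edge is heavy for both of its plaquettes.

**We cannot go around $v_0$.** Otherwise $v_0$ is interior. Two opposite edges $v_0a$ and $v_0a^*$ are then heavy sides of diagonally opposite plaquettes, with sets $L$ and $L^*$.

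The set $L$ consists of its broad sector and a one-port sector at $a$. The latter lies in $W(a,v_0)$ by (M4). The same description holds for $L^*$. The broad sector of each set is the half-space $W^-$ of the other, and $W(a,v_0)$ is disjoint from $W(a^*,v_0)$. So $L$ and $L^*$ are disjoint, and both miss $a,v_0,a^*$. This gives $2n\ge2(n-1)+3$, a contradiction.

**An edge that is heavy on both sides.** Let $ab$ be heavy for both $P$ and $P'$. Suppose that neither end is interior. Then $L_{ab}$ meets no further sector, so by (S1) it is a union of components of $\Gamma-ab$. The component containing $cd$ therefore has at most $n-1$ vertices. The same holds for $P'$, which gives (B).

So we may assume that $b$ is interior. Since $L_{ab}\ne W_{ab}$, the sector on $da$ has a single port $o$, at $a$. The same argument for $P'$ shows that $ao$ lies in no plaquette. Thus this sector is a tail. Finally, $da$ lies in only one plaquette, so it is not heavy. ∎

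### 4.3 Arms

Fix $P$ as in Proposition 4.2. List its sectors as $W_1,W_2,\dots$, with $W_{ab}$ first in Type II. Put
$$V_i=W_i\setminus(W_1\cup\dots\cup W_{i-1}).$$
Each $V_i$ is convex and contains the ports of $W_i$.

An *arm* is either a tail, or the set $V_i$ of a broad sector together with the sets $V_j$ of the sectors hooked to it. An arm inherits the attachment and the ports of that tail or broad sector. The arms partition $\Gamma-P$. They are connected, because the far corner of a diagonal plaquette lies only in the two sectors that it links.

Let $\Gamma'$ consist of $P$, all edges inside arms, and the edges from $P$ to the ports of arms.

**Lemma 4.3.** *Every move is homotopic to a path of moves in $\Gamma'$.*

*Proof.* Let $\Gamma''$ be $\Gamma'$ together with the edges from $P$ to the ports of hooked sectors. By (S2) and the convexity of $V_i$, each vertex is joined to its gate in $P$ by a geodesic of $\Gamma$ lying in $\Gamma''$. So every convex set containing $P$ is connected in $\Gamma''$.

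Let $h$ denote distance to $P$. We eliminate the edges $uv\notin\Gamma''$ by induction on $h(u)+h(v)$. Say $h(u)\ge h(v)$, and let $u'$ follow $u$ on such a geodesic. Then $P\subset W(u',u)$, while the gate of $v$ lies in $W(v,u)$. By (M4) there is a plaquette $(u,u',w,v)$, and $h(w)=h(v)-1$.

The side $uu'$ is in $\Gamma''$, and the sides $u'w$ and $wv$ have smaller sums. The half-space $W(u',u)$ contains $u',w$, avoids $u,v$, has at least $n+2$ vertices, and is connected in $\Gamma''$. So Lemma 2.4 applies.

Finally, let $to$ join $P$ to a hooked sector $W_j$, with diagonal plaquette $(t,o,o^*,o')$. The other three sides of this plaquette are in $\Gamma'$. Delete $t$ and $V_j\setminus\{o^*\}$ from $\Gamma'$. The remainder is connected, since the broad sector containing $o'$ has a second port. It has more than $n$ vertices and contains $o^*,o'$. Lemma 2.4 applies again. ∎

Let $\ell(f)\le|L_f|$ be the total size of the arms attached within a side $f$.

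In Type II, let $Q$ be the $3\times3$ block centred at $b$. Then $Q-P$ is a path
$$\Pi=(a',b',b^*,b'',c'),$$
where $a',b'$ are the ports across $ab$ and $b'',c'$ are those across $bc$. The arms are the tail $T$ at $a$, the arm $X=W_{ab}$, a broad arm $Y$ on $bc$, and possibly an arm $Z$ on the side $cd$. They satisfy
$$|T|,|X|\le n-2,\qquad |T|+|X|\ge n-1,\qquad |Y|+|Z|\le n-3.\tag{2}$$
Therefore, in both types,
$$\ell(f)\le n-2\quad\text{for every side $f$, except $ab$ in Type II.}\tag{3}$$

**Lemma 4.4.** *For every edge $f$ of $\Gamma$, the component of $\Gamma-f$ containing $P-f$ has at least $n$ vertices.*

*Proof.* If $f$ avoids $P$, use the complement of a sector containing $f$.

Otherwise $f$ lies in the union of some side $g$ and the arms attached within $g$. The complement of this union is connected and has $2n-2-\ell(g)$ vertices. By (3), this settles every case except $f\in\{ab,aa',bb'\}$ in Type II.

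In those cases, all plaquettes containing $f$ lie in $Q$, and $Q-f$ is connected. The claim follows because (B) fails. ∎

## 5. All plaquette loops represent one central element

We keep $P$ and its arms. Call a state *even* or *odd* according to its number of tokens on $P$.

An *option* at an even state $S$ consists of an arm $A$, a port $o$ of $A$, and a path of moves in $A$ from $S$ to a state $S_1$ in which $P+o$ is not monochrome. Its *value* is the element of $G_S$ that this path carries to $u_o(S_1)$. It has *type* $A^+$ if $o$ is occupied in $S_1$, and type $A^-$ otherwise.

Two arms are *opposite* if they have ports at opposite corners of $P$.

**Lemma 5.1.** *If $P$ has two tokens, all options have the same value.*

*Proof.* Outside $P$ there are $n-2$ tokens and $n-2$ holes. Options $A^+$ exist exactly when $A$ has a token, and options $A^-$ exist exactly when $A$ has a hole.

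Call two options *partners* if they have different signs and belong to opposite arms. Partners have equal values. Indeed, (R2) lets us change the port of a broad arm without changing the sign or the value. So we may assume that the two ports are at opposite corners. The paths of the two options commute, and (R1) applies after both have been performed.

We will use the following consequence.

> **(†)** Consider at least three classes of arms, such that arms in different classes are opposite. All their options that have a partner in another of these classes have the same value.

To prove (†), take two pairs of partners, from classes $(i^+,j^-)$ and $(k^+,l^-)$. If $i\ne l$ or $j\ne k$, a member of one pair is a partner of a member of the other. Otherwise, any option of a third class has a partner in each pair.

**Type I.** Suppose that every arm is attached within one of two sides $f_1,f_2$. Then $L_{f_1}$ and $L_{f_2}$ cover $\Gamma-P$, so they are disjoint and each has size $n-2$. By (S1), condition (C) holds, a contradiction.

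Hence, after relabelling, one of the following holds:

- there are at least three broad arms;
- there are exactly two broad arms, on $ab$ and $bc$, and there is a tail at $d$.

Each side carries at most one arm. Set aside for the moment the second case when it has a further tail at $a$ or $c$.

In all other cases we form classes as in (†). In the first case, a tail is put with the broad arm attached at its corner. In the second, the tails at $d$ are put together. Each remaining arm forms its own class. By (3), each class has at most $n-2$ vertices. So if one class has a token, another has a hole, and vice versa. Every option therefore has a partner, and (†) applies.

By symmetry, the remaining case has broad arms $X$ on $ab$ and $Y$ on $bc$, and tails $Z$ at $d$ and $T$ at $a$. By (3),
$$|X|+|T|\le n-2,\qquad |Z|+|T|\le n-2,\qquad |Y|\le n-2.$$
In particular, $|T|\le n-4$.

The first two bounds show that every option of $X$ or $Z$ has a partner among $X,Y,Z$. By (†), the options of $X$ and $Z$ have a common value $z_S$. At odd states, let $z_S$ be the plaquette loop. This family is flat along moves in $P$, moves in arms, and moves between $P$ and the ports of $X$ or $Z$, wherever it is defined at both ends. Passing through an option $Y^+$, we also obtain:
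$$\text{options }T^-\text{ have value $z$ if $Y$ has a token and $X\cup Z$ has a hole.}\tag{4}$$

Consider an option $T^+$. We may assume that its port $o$ is already occupied. If $Y$ has a hole and $X\cup Z$ has a token, the complement of (4) applies. Otherwise $Y$ is full or $X\cup Z$ is empty. In either case, $|T|\le n-4$ implies that $Y$ has a token and $X\cup Z$ has at least two holes.

Bring a hole to a port $o'$ of $X$ or $Z$ at a corner $t\in\{b,d\}$. Arrange that $t$ is occupied and $a$ is empty. The moves $o\to a$ and $t\to o'$ span a commutation cell. The family $z$ is flat along both copies of $t\to o'$. By (4) at the final state, it is also flat along the copy of $o\to a$ that ends there. So it is flat along the fourth side, which says that our option has value $z$.

By complementation, all options of $T$ have value $z$. Every option of $Y$ has a partner in $X$, $Z$ or $T$. This completes Type I.

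**Type II.** We proceed in three steps.

*Step 1: if $\Pi$ is not monochrome, then $u_{a'}=u_{b'}=u_{b''}=u_{c'}$.*

By Lemma 2.5, rearrangements along $\Pi$ identify the groups $G_S$ unambiguously. Since $\Pi-a'$ is connected, $u_{a'}$ takes one value $\alpha^+$ when $a'$ is occupied and one value $\alpha^-$ when it is empty. Define $\gamma^\pm$ from $c'$ in the same way.

By (R2), $u_{b'}=\alpha^\pm$ and $u_{b''}=\gamma^\pm$, with signs given by the occupancy of $b'$ and $b''$. Rule (R1) gives $\alpha^+=\gamma^-$ and $\alpha^-=\gamma^+$. The path $\Pi$ contains two tokens and a hole, or two holes and a token. So (R3) gives $\alpha^+=\gamma^+$ or $\alpha^-=\gamma^-$. All four values therefore agree.

By Step 1 and (R2), at every state with two tokens on $P$ we may define
$$z=u_{a'}=u_{b'},\qquad z'=u_{b''}=u_{c'}.$$
Both families are flat along moves in $P$ and in $\Gamma-P$. For $z$, a move in $\Gamma-P$ either avoids $a'$, avoids $b'$, or is covered by (R2). The same argument applies to $z'$.

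*Step 2: $z=z'$.*

The set $X\cup Y$ is connected. If it is not monochrome, rearrange it and apply Step 1. By complementation, it remains to treat the case where $X\cup Y$ is empty. By (2), $T$ then has a token. Bring one to its port $o$, and put the tokens of $P$ at $b,d$.

Now $z'$ is the claw loop with centre $c$ and leaves $b,d,c'$. The loop
$$g:\ b\to b'\to b^*\to b''\to b$$
carries $z$ to $z'$. So it suffices to show that $g$ commutes with this claw loop.

Both loops avoid $a$ and $o$, so we may first make the move $o\to a$. The claw loop then equals the plaquette loop of $P$. The first move of $g$ carries it to $u_{b'}$, at a state with two tokens on $P$ and one on $\Pi$. By Step 1, the next two moves carry this to $u_{b''}$. The last move carries it back to the plaquette loop. Hence the two loops commute.

*Step 3: $u_o=z$ for every port $o$ of $T$ or $Z$.*

By complementation, assume that $o$ is occupied. If $X\cup Y$ has a hole, bring it to a port in $\Pi$ at the corner opposite that of $o$. Then (R1) gives $u_o=z$.

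Otherwise $T\cup Z$ contains the token at $o$ and all $n-2$ holes outside $P$. So $|T|+|Z|\ge n-1$. By (3), $Z$ exists and is not attached within $da$, so it is opposite to $T$. By (2), whichever of $T,Z$ does not contain $o$ has a hole. That arm supplies a partner of negative sign. Since $X\cup Y$ has a token, this partner has value $z$ by the complement of the previous paragraph.

As $z$ is flat inside arms, all options have value $z$. ∎

**Lemma 5.2.** *If $P$ is empty or full, all options have the same value.*

*Proof.* By complementation, assume that $P$ is empty. Let $o,o'$ be occupied ports of arms, at distinct corners. Their moves into $P$ span a commutation cell. The two paths around this cell carry $u_o$ and $u_{o'}$ to $u_{o'}$ and $u_o$, respectively, at a state with two tokens on $P$. So $u_o=u_{o'}$ by Lemma 5.1. In particular, two options that differ in both arm and corner have equal values.

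Suppose that two opposite arms $A,A'$ contain tokens, and let $t,t'$ be opposite corners at which they have ports. All options using $(A,t)$ or $(A',t')$ agree. No arm has ports at two opposite corners. So every option differs in both arm and corner from one of these two kinds, and we are done.

Otherwise all arms containing tokens are attached within one side. By (3), we are in Type II and all $n$ tokens lie in $T\cup X$. Both arms have tokens, so all options using $(T,a)$ or $(X,b)$ agree.

It remains to treat an option using $(X,a)$, and we may assume that $a'$ is occupied. By Lemma 4.4, the component of $\Gamma-aa'$ containing $b$ has a token. This token must lie in $X$. A path from it to $b$ in $\Gamma-aa'$ leaves $X$ through a rung of the strip bounding $X$.

Since $T$ is a tail, $aa'$ is an end rung of this strip. The ends in $X$ of the other rungs therefore form a path containing $b'$. So a token can be brought to $b'$ by moves in $X-a'$. Then $u_{a'}=u_{b'}$ by the first paragraph. ∎

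**Proposition 5.3.** *There is a family $z_S\in G_S$, flat along every move, such that every plaquette loop of every plaquette equals $z$ at its base point. In particular, $z_S$ is central and $\tau(z_S)=1$.*

*Proof.* At odd states, let $z_S$ be the plaquette loop of $P$. At even states, let it be the common value of the options.

Moves in $P$ preserve the families $u_o$ and commute with the paths of options. A move in an arm commutes with the plaquette loop of $P$, and at even states it can be absorbed into the path of an option. A move between $P$ and a port $o$ of an arm preserves $u_o$. So $z$ is flat along $\Gamma'$. By Lemma 4.3 it is flat along every move, and hence it is central.

Now let $P=P_0,\dots,P_k=P'$ be a shortest gallery to another plaquette. By induction, assume that all plaquette loops of $P_{k-1}$ equal $z$. The sets $P_i-P'$ with $i<k$ are connected, and consecutive ones meet. So they lie in one component $C$ of $\Gamma-P'$. By complementation, it suffices to treat a loop with one token on $P'$.

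*Case 1: $C$ has a token.* Bring a token to a port $o\in P_{k-1}-P'$. The plaquette loop is then freely homotopic to the claw loop in $P'+o$. This claw contains two sides of $P_{k-1}$, so its loop equals $z$ by Lemma 2.2.

*Case 2: $C$ has no token, but moves in $\Gamma-P'$ can bring tokens to ports at two opposite corners of $P'$.* Move both tokens into $P'$. By (R1), this carries our loop to a plaquette loop with three tokens. Since $C$ has a hole, the complement of Case 1 applies.

Suppose that neither case applies. We claim that the components of $\Gamma-P'$ containing tokens have all their neighbours on one side $f$ of $P'$.

If not, the failure of Case 2 forces a single component $U$, with exactly one token, to be adjacent to two opposite corners $t,t'$. Another component has a token, since $n-1\ge2$. That component must be adjacent to a third corner $p$, and $U$ cannot be adjacent to the fourth corner.

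By (S1) and (S2), $U$ is a union of sectors linked at common corners. To reach from $t$ to $t'$, it must contain broad sectors on both $tp$ and $pt'$. It then contains every port at $p$, a contradiction. This proves the claim.

The components containing tokens have at least $n-1$ vertices in total, and they do not include $C$. So $f$ separates them from $P-f$, contrary to Lemma 4.4. ∎

## 6. End of the proof of Theorem 1

Assume that $D$ is not pinched. We no longer require a plaquette. Let $\bar K$ be $K$ with discs attached along all plaquette loops.

**Proposition 6.1.** $\pi_1(\bar K)\cong\mathbb Z^\kappa$.

*Proof.* Let $\Gamma_0$ be $\Gamma$ with the leaves of all cherries deleted.

**Loops of moves in $\Gamma_0$ are trivial in $\bar K$.** By Lemma 2.5, it suffices to treat claw loops. If a claw contains two sides of a plaquette, its loop is trivial by Lemma 2.2.

Take any other claw in $\Gamma_0$, with centre $v$ and leaves $x,y,w$. Since (A) fails, two of its leaves, say $x$ and $y$, lie in the same component of $\Gamma-v$. By (M5), $v$ has a fourth neighbour $u$ such that $x,v,u$ and $u,v,y$ lie in plaquettes. So the three claws at $v$ that contain $u$ have trivial loops.

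With two or three tokens on the star of $v$, its moves form a subdivided complete graph on four vertices. The four triangles of this graph are the four claw loops. Since three are trivial, so is the fourth.

**Reduction to the leaves.** The four possible states of the two leaves of a cherry form a 4-cycle $C_4$. Let $\mathbb T=(C_4)^\kappa$, a cubulated torus. Define the *height* of a vertex of $\mathbb T$ to be its number of tokens. Let $\Lambda$ be the full subcomplex on the vertices with height in $[2\kappa-n,\,n]$. These are exactly the leaf configurations that extend to states.

Restriction to the leaves defines a map $\bar K\to\Lambda$, and every edge and square of $\Lambda$ lifts. The fibre over each vertex is connected, and its loops are trivial by the previous step. All lifts of a given edge are parallel across commutation cells, because $\Gamma_0-v$ is connected for each centre $v$. So lifting edge paths gives a well-defined inverse on fundamental groups, and $\pi_1(\bar K)\cong\pi_1(\Lambda)$.

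**The group of $\Lambda$.** If $n=3$, then $\kappa\le1$ and $\Lambda=\mathbb T$. So let $n\ge4$.

We rebuild $\mathbb T$ from $\Lambda$ by the method of [BB]. Add the vertices of height at least $n+1$ in increasing order, each together with the cubes of which it is the top vertex. Cherries are disjoint, so $3\kappa\le2n$. All vertices of these cubes thus have height at least $n+1-\kappa\ge2\kappa-n$.

Each step therefore cones off the whole descending link of the new vertex. This link is a join of nonempty finite sets, one for each cherry with an occupied leaf. Since $n+1\ge5$, there are at least three factors. So the link is simply connected, and the fundamental group does not change.

Add the vertices of height below $2\kappa-n$ in the complementary way. We obtain $\pi_1(\Lambda)\cong\pi_1(\mathbb T)=\mathbb Z^\kappa$. ∎

If $\Gamma$ has no plaquette, then $\bar K=K$ and $G\cong\mathbb Z^\kappa$. Otherwise Proposition 5.3 gives $\pi_1(\bar K)=G/\langle z\rangle$, with $z$ central and $\tau(z)=1$. Hence
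$$G=\langle z\rangle\times\ker\tau\cong\mathbb Z\times\mathbb Z^\kappa .$$
Together with §3, this proves Theorem 1. ∎

## 7. Proof of Theorem 2

We use a transfer matrix, as in [S2]. A *slab* is an odd floor followed by an even floor. Let $\Phi(S,S')$ count the odd floors from $S$ to $S'$. Then $M=\Phi\Phi^{\mathsf T}$ counts slabs. The matrix $M$ is positive semidefinite and irreducible, with positive diagonal. Let $\lambda$ be its Perron eigenvalue and $\psi$ its positive unit eigenvector.

Put $k=\lfloor N/2\rfloor$. There are $\Theta(\lambda^k)$ tilings of height $N$. Consider the stationary reversible Markov chain in which each slab from $S$ to $S'$ has transition probability $\psi(S')/(\lambda\psi(S))$. The first $k$ slabs of a uniform tiling have uniformly bounded density with respect to this chain.

For each state $S$, fix a history $c_S$ of even height from $S_{\rm b}$ to $S$, with $c_{S_{\rm b}}$ empty. A history $h$ from $S$ to $S'$ has a *class* $[h]\in G$, represented by the path $c_S\,h\,c_{S'}^{-1}$. Flips preserve classes.

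### 7.1 The abelian case

Identify $G$ with $\mathbb Z^r$, and let $\mu_N$ be the law of the class of a uniform tiling.

**A local limit theorem.** For $\theta\in[-\pi,\pi]^r$, weight each floor $h$ by $e^{i\theta\cdot[h]}$. This gives the matrix $M(\theta)=\Phi(\theta)\Phi(\theta)^*$. For a unit vector $x$ with $x(S)=\psi(S)y(S)$,
$$\lambda-\langle M(\theta)x,x\rangle=\frac12\sum_{\text{slabs }h:S\to S'}\psi(S)\psi(S')\,\bigl|y(S)-e^{i\theta\cdot[h]}y(S')\bigr|^2 .$$

Choose $S$ with $|y(S)|\ge1$. Telescoping along fixed closed slab paths at $S$ that represent the basis of $\mathbb Z^r$ shows that the right side is at least $c|\theta|^2$, for a constant $c>0$. So the top eigenvalue satisfies $\lambda(\theta)\le\lambda-c|\theta|^2$.

Near $0$, this eigenvalue is simple, analytic and even in $\theta$. The characteristic function of $\mu_N$ at $\theta/\sqrt N$ therefore converges to that of a nondegenerate centred Gaussian, with density $\varphi$ say. It is also dominated by a Gaussian on $\sqrt N\,[-\pi,\pi]^r$. Fourier inversion gives, uniformly in $g$,
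$$\mu_N(g)=N^{-r/2}\bigl(\varphi(g/\sqrt N)+o(1)\bigr).\tag{5}$$

**Typical tilings need no extra space.** We find a set $E_N$ of tilings, of probability $1-o(1)$, in which tilings of equal class are joined by flips.

Fix tilings of even height representing the basis vectors and their negatives. Let $H$ bound their heights and those of the $c_S$. For $g\in\mathbb Z^r$, let $w(g)$ be the corresponding sorted, reduced concatenation. Its height is at most $H|g|_1$.

By the ergodic theorem, there is $\delta>0$ such that, with probability $1-o(1)$, at least $\delta N$ floors lie in empty slabs. Cut the tiling into blocks of $J$ slabs and one shorter last block. Let $g_1,g_2,\dots$ be the classes of the blocks.

By reversibility, the class of a slab has mean zero under the stationary chain. So $\mathbb E|g_1|_1=o(J)$ under that chain. Fix $J$ large. The ergodic theorem for blocks then gives $H\sum_i|g_i|_1\le\delta N/2$ with probability $1-o(1)$. Let $E_N$ be the set where both estimates hold.

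Take a tiling in $E_N$ and slide its empty slabs to the top. Let $h_i$ be what remains of block $i$, a history from $S_{i-1}$ to $S_i$. Successively replace $c_{S_{i-1}}h_i$ by $w(g_i)c_{S_i}$. If $N$ is odd, append one empty floor in the last replacement.

These replacements come from a finite list of homotopic pairs. By Lemma 2.1, each can be made by flips using a bounded number of spare empty floors. At least $\delta N/2-H-1$ spare floors remain throughout, which suffices for large $N$.

Finally, commute and cancel the generating tilings. This uses another finite list of replacements, none of which increases the height. The result depends only on $N$ and $\sum_i g_i$, as required.

**Conclusion.** Let $\mu_N'(g)$ be the probability of having class $g$ and lying in $E_N$. Then
$$\sum_g\mu_N'(g)^2\le p_N\le\sum_g\mu_N(g)^2,\qquad \max\mu_N'\le m_N\le\max\mu_N,$$
and $\sum_g(\mu_N-\mu_N')(g)=o(1)$. By (5), the two bounds for $p_N$ differ by $o(N^{-r/2})$. Hence
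$$N^{r/2}p_N\to\int\varphi^2=2^{-r/2}\varphi(0).$$

Average $\mu'_N$ over $|g|\le\eta\sqrt N$, let $N\to\infty$, and then let $\eta\to0$. Together with the upper bound from (5), this gives $N^{r/2}m_N\to\varphi(0)$. Part (a) follows, with $C=\varphi(0)$.

### 7.2 The pinched case

Let $\tilde M$ be the lift of $M$ to the $\ell^2$ space on the vertices of the universal cover of $K$. Put
$$\tilde\lambda=\|\tilde M\|,\qquad \rho=(\tilde\lambda/\lambda)^{1/2}.$$
Thus $\rho^2$ is the spectral radius of the lifted reversible chain.

We use Kesten's criterion in the following form [W, §§4, 10, 12]. An irreducible, locally finite, reversible chain whose conductances are invariant under a free cocompact action of a nonamenable group has spectral radius less than $1$. By Theorem 1, $G$ maps onto $F_2$, so $\rho<1$.

The numbers of tilings of height $N$ in the various classes form a vector of $\ell^2$ norm $O(\tilde\lambda^k)$. Therefore
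$$m_N^2\le p_N=O(\rho^{2N}).$$

For the lower bound, let $a_j$ be the number of null-homotopic tilings of height $2j$. It is a diagonal entry of $\tilde M^j$, so $a_j^{1/j}\to\tilde\lambda$ [W, §10].

Fix $j$. A bounded number of spare empty floors suffices to flip any of these $a_j$ tilings to the vertical tiling. Concatenate $N/(2j)-O(1)$ of them, followed by the spare floors and, if $N$ is odd, by one fixed tiling of odd height. Sliding the spare floors from block to block shows that all these concatenations lie in one flip component. Hence
$$\liminf_{N\to\infty} m_N^{1/N}\ge\bigl(a_j^{1/j}/\lambda\bigr)^{1/2}.$$
Letting $j\to\infty$ and using $p_N\ge m_N^2$ proves part (b). ∎
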